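# Expansion Theorems for Locally Definite Multiparameter Eigenvalue Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Local definiteness is the hypothesis under which the eigenvalues of a self-adjoint multiparameter problem are real and can be labelled by oscillation numbers. The classical expansion theorems in infinite dimension need more: some operator determinant has to be definite, at least on a subspace of finite codimension. We remove this assumption. For every uniformly locally definite system we construct a positive inner product from a multidimensional residue and deduce a spectral theorem. For systems with compact resolvents this gives a Riesz basis of eigenvectors. For Sturm–Liouville systems with analytic, linearly independent coefficients we show that local definiteness alone implies completeness in $L^2$.

## 1. Introduction

Sturm–Liouville theory has two halves. The oscillation theorem produces eigenfunctions and labels them by their numbers of zeros, and the expansion theorem says that there are enough of them. Separation of variables raises both questions for systems

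$$-(p_ry_r')'+q_ry_r+\sum_{s=1}^k\mu_sa_{rs}\,y_r=0,\qquad r=1,\dots,k,\tag{1.1}$$

which are coupled only through the parameters $\mu_1,\dots,\mu_k$. Here one wants to expand functions of $k$ variables in the products $y_1(\xi_1)\cdots y_k(\xi_k)$. The oscillation theory of such systems goes back to Klein, and the first expansion theorems are due to Dixon and Hilbert; see [Atk68, AM11].

In Atkinson's formulation [Atk72] one is given self-adjoint operators $A_{rs}$ on Hilbert spaces $H_r$ and considers the equations

$$(\lambda_0A_{r0}+\dots+\lambda_kA_{rk})x_r=0,\qquad r=1,\dots,k.$$

Let $\delta(x)\in\mathbb R^{k+1}$ be the vector of signed maximal minors of the matrix $(\langle A_{rs}x_r,x_r\rangle)$. The system is *locally definite* if $\delta(x)\neq0$ whenever all $x_r$ are nonzero. It is *definite* if all these vectors lie in one open half-space. Right and left definiteness are special cases of the second condition. For three or more parameters the first condition is strictly weaker.

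The first half of the theory only needs local definiteness. For matrices it guarantees exactly one eigenvalue for each signed multiindex [Vol88, Thm. 1.4.1]. See [BV86] and [Vol88, Ch. 2, 3] for operators, and [Eis24] for a recent algorithm built on this fact.

The second half has rested on definiteness, which makes an operator determinant positive and so supplies an inner product. This is the setting of the theorems of Faierman [Fai69], Browne [Bro74], Källström and Sleeman [KS77], Binding [Bin82] and Volkmer [Vol88]. The elliptic problems of Binding and Seddighi [BS87, Bin89] go one step further, but are still definite up to a finite dimensional defect. Locally definite *matrix* problems do have a basis of eigenvectors [Atk72, Ch. 10]. However, a count of dimensions gives no control of this basis as the matrices grow. To our knowledge it has remained open whether local definiteness suffices for an expansion theorem in infinite dimension, even for (1.1) with polynomial coefficients.

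We answer this question affirmatively in two settings. First, for uniformly locally definite systems we prove a spectral theorem that allows unbounded operators and continuous spectrum (Theorem 6.1). If the resolvents are compact, the eigenvectors form a Riesz basis of the energy space, up to the kernel that is already present in the left definite theory (Theorem 6.3). Second, for (1.1) we drop uniformity. If the coefficients are analytic and $a_{r1},\dots,a_{rk}$ are linearly independent for each $r$, then local definiteness implies completeness in $L^2$. For continuous nondegenerate coefficients it implies completeness in a weighted $L^2$-space (Theorem 7.4).

The inner product comes from a residue to which every eigenvalue contributes positively. Turning a duality pairing that is positive at real points into an inner product, with respect to which multiplication operators are self-adjoint, is a device going back to Hermite. See [HK20] for its use in the construction of determinantal representations. Our estimates are a multiparameter version of spectral averaging by a shift of contour [Weg81, CH94]. Several complex variables have also entered multiparameter theory through the Taylor spectrum [IF87].

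Section 3 translates local definiteness into $2^k$ directions in which the equations have prescribed signs. In Section 4 we use these directions to write the residue as a sum of $2^k$ nonsingular integrals. Section 5 bounds these integrals independently of the dimension, and Section 6 passes to the limit. Differential equations are treated in Section 7, which also contains an explicit system that is neither definite nor elliptic.

## 2. Preliminaries and notation

Hilbert spaces are complex, separable and nonzero. A *system* consists of Hilbert spaces $H_1,\dots,H_k$ and self-adjoint operators $A_{r0},\dots,A_{rk}$ on $H_r$, where $A_{r0}$ is bounded below and the others are bounded. We write $W_r(\lambda)=\sum_{s=0}^k\lambda_sA_{rs}$.

Fix $c\ge0$ such that $T_r=A_{r0}+c\geq1$ for all $r$. Let $Q_r$ be the domain of $T_r^{1/2}$ with the norm $\|T_r^{1/2}x\|$. Equations and inequalities involving $W_r(\lambda)$ are understood in the sense of forms on $Q_r$.

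Operators on $H_r$ also act on $H=H_1\otimes\dots\otimes H_k$. The *energy space* $Q\subset H$ is the form domain of $T=T_1+\dots+T_k$, with $\|u\|_Q^2=\sum_r\|T_r^{1/2}u\|^2$. Its antidual is $Q^*\supset H$. A vector $x=x_1\otimes\dots\otimes x_k$ with $x_r\in Q_r$ is *decomposable*. Such vectors span a dense subspace of $Q$. If $x\ne0$ and $W_r(\lambda)x_r=0$ for all $r$ and some $\lambda\neq0$, then $x$ is an *eigenvector* with *eigenvalue* $\lambda$.

The operator determinants $\Delta_s$ are defined by

$$\Delta(\mu)=\sum_{s=0}^k\mu_s\Delta_s=\det\begin{pmatrix}\mu_0&\cdots&\mu_k\\A_{10}&\cdots&A_{1k}\\\vdots&&\vdots\\A_{k0}&\cdots&A_{kk}\end{pmatrix}.$$

Each term contains at most one unbounded factor. Hence the $\Delta_s$ are bounded symmetric operators $Q\to Q^*$, and $\Delta_0$ is bounded on $H$. For decomposable $x$ we put

$$w_r(x_r)=(\langle A_{rs}x_r,x_r\rangle)_{s=0}^k,\qquad\delta(x)=(\langle\Delta_sx,x\rangle)_{s=0}^k.$$

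Then $\delta(x)$ is orthogonal to each $w_r(x_r)$ and has length $|w_1(x_1)\wedge\dots\wedge w_k(x_k)|$. If $x_r\in\operatorname{Dom}T_r$ for all $r$ and $s\neq t$, then multilinearity in the columns gives Cramer's identity

$$(\lambda_t\Delta_s-\lambda_s\Delta_t)x=\pm\det\big(W_r(\lambda)x_r,\ (A_{rj}x_r)_{j\neq s,t}\big)_{r=1}^k,\tag{2.1}$$

where the determinant is expanded using tensor products.

A *finite section* of a system is obtained by restricting the forms of the $A_{rs}$ to finite dimensional subspaces of the $Q_r$.

Finally, let $\varphi(z)=\exp(-z_0^2-\dots-z_k^2)$, so that $|\varphi(\lambda+i\alpha)|=e^{|\alpha|^2-|\lambda|^2}$ for real $\lambda,\alpha$. We abbreviate

$$\int_{[\alpha]}F=\int_{\mathbb R^{k+1}}F(\lambda+i\alpha)\,\varphi(\lambda+i\alpha)\,d\lambda.$$

Suppose that $F$ is bounded on the tube $\{z:\operatorname{Im}z\in[\alpha,\beta]\}$ over a segment, and holomorphic near it. Then $\int_{[\alpha]}F=\int_{[\beta]}F$, by Fubini's theorem and Cauchy's theorem in the direction $\beta-\alpha$. We refer to this as *shifting the contour*.

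## 3. Local definiteness

**Definition 3.1.** A system is *locally definite* if $\delta(x)\neq0$ for all decomposable $x\neq0$. It is *uniformly locally definite* if there is $\varepsilon>0$ with $|\delta(x)|\geq\varepsilon\|x\|_Q^2$ for all decomposable $x$.

In finite dimension the two notions agree by compactness, and the next lemma is [Vol88, Thm. 1.4.3].

**Lemma 3.2.** *The following are equivalent:*

*(i) the system is uniformly locally definite;*

*(ii) for every $\sigma\in\{\pm1\}^k$ there is $\alpha_\sigma\in\mathbb R^{k+1}$ such that $\sigma_rW_r(\alpha_\sigma)\geq1$ for all $r$.*

*Proof.* Write $t(v)=v_0+c$ for $v\in\mathbb R^{k+1}$. If all $\|x_r\|=1$, then $\|x\|_Q^2=\sum_rt(w_r(x_r))$.

Assume (i), and let $C_r$ be the convex hull of $\{w_r(x_r):\|x_r\|=1\}$. We claim that

$$|v_1\wedge\dots\wedge v_k|\geq\varepsilon\sum_jt(v_j)\qquad\text{for all }v_j\in C_j.\tag{3.1}$$

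We pass to the convex hull in one factor at a time. Fix all entries except the $r$th. The wedge product is then a linear function $\ell(v_r)$ with values in a real plane. Moreover,

$$n(y)=\|y\|_{Q_r}^2+\|y\|^2\sum_{j\neq r}t(v_j)$$

is the square of a Hilbert norm on $Q_r$. By the Toeplitz–Hausdorff theorem the set of all $\ell(w_r(y))/n(y)$ is convex. By the previous step it misses the open disc of radius $\varepsilon$. For $v_r\in C_r$ the point $\ell(v_r)/\sum_jt(v_j)$ is a convex combination of points of this set. This proves (3.1).

Now let $v=\sum_r\theta_r\sigma_rv_r$ be a convex combination with $v_r\in C_r$, and choose $r$ with $\theta_r\geq1/k$. Only the zeroth coordinates of the $v_j$ can be unbounded, so

$$\theta_r|v_1\wedge\dots\wedge v_k|\leq|v|\cdot\Big|\bigwedge_{j\neq r}v_j\Big|\leq C|v|\sum_jt(v_j).$$

By (3.1) the convex hull of $\bigcup_r\sigma_rC_r$ therefore has positive distance from the origin. A separating functional gives $\alpha_\sigma$.

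Conversely, assume (ii) and put $a=\max|\alpha_\sigma|$. For unit vectors $x_r$ and real numbers $b_r$, pairing with a suitable $\alpha_\sigma$ gives

$$\Big|\sum_rb_rw_r(x_r)\Big|\geq a^{-1}\sum_r|b_r|.\tag{3.2}$$

Thus each $w_r(x_r)$ has distance at least $1/a$ from the span of the others. Hence $|\delta(x)|\geq a^{1-k}|w_r(x_r)|$ for every $r$. Since $t(w_r(x_r))\leq(1+ca)|w_r(x_r)|$, we obtain (i). ∎

**Remark 3.3.** Uniformly left definite systems satisfy $\mu\cdot\delta(x)\geq\varepsilon\|x\|_Q^2$ for some $\mu$. Uniformly right definite systems satisfy $\langle\Delta_0x,x\rangle\geq\varepsilon\|x\|^2$, which implies (3.2) for some $a$. So both classes are uniformly locally definite.

## 4. The residue operator

In this section all $H_r$ are finite dimensional and the system is locally definite. We fix vectors $\alpha_\sigma$ such that all $\sigma_rW_r(\alpha_\sigma)$ are positive definite. For $\operatorname{Im}z=\alpha_\sigma$ the matrix $W_r(z)$ has a fixed definite imaginary part, so its inverse exists and is bounded.

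**Definition 4.1.** The *residue operator* of the system is

$$N=\frac1{\sqrt\pi}\Big(\frac i{2\pi}\Big)^k\sum_{\sigma\in\{\pm1\}^k}\sigma_1\cdots\sigma_k\int_{[\alpha_\sigma]}W_1^{-1}\otimes\dots\otimes W_k^{-1}.\tag{4.1}$$

Let $\kappa_\eta(t)=\eta/(\pi(t^2+\eta^2))$ be the Poisson kernel and $S^k\subset\mathbb R^{k+1}$ the unit sphere.

**Lemma 4.2.**

*a) We have*

$$N=\lim_{\eta\downarrow0}\frac1{\sqrt\pi}\int_{\mathbb R^{k+1}}\bigotimes_r\kappa_\eta(W_r(\lambda))\,e^{-|\lambda|^2}d\lambda.$$

*In particular, $N$ is positive semidefinite and does not depend on the $\alpha_\sigma$.*

*b) For every $I\subset\{1,\dots,k\}$ the integral $\int_{S^k}\prod_{r\in I}\operatorname{tr}\kappa_\eta(W_r(\omega))\,d\omega$ is bounded uniformly in $\eta>0$.*

*Proof.* Replace $W_r$ by $W_r+i\eta\sigma_r$ in the term of (4.1) indexed by $\sigma$. The resulting sum is bounded uniformly in $\eta$ and tends to $N$ as $\eta\downarrow0$. For $\eta>0$ we may shift each contour from $[\alpha_\sigma]$ to $[0]$. Then a) follows from

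$$(t+i\eta)^{-1}-(t-i\eta)^{-1}=-2\pi i\,\kappa_\eta(t).$$

The same computation with the factors $r\in I$ alone shows that $\int\bigotimes_{r\in I}\kappa_\eta(W_r(\lambda))e^{-|\lambda|^2}d\lambda$ is uniformly bounded. Take the trace and restrict to $1\leq|\lambda|\leq2$. Since $\kappa_\eta(t)\leq4\kappa_\eta(Rt)$ for $1\leq R\leq2$, we obtain b). ∎

As recalled in the introduction, the existence of an eigenbasis is classical. What we need is its relation to $N$.

**Proposition 4.3.** *The space $H$ has a basis of decomposable eigenvectors $x^j$ with eigenvalues $\lambda^j=\delta(x^j)\in S^k$ such that*

$$\langle\Delta_sx^i,x^j\rangle=0\quad(i\neq j,\ 0\le s\le k),\qquad N=\sum_j\langle\,\cdot\,,x^j\rangle x^j.$$

*Consequently the operators $L_s=N\Delta_s$ commute and satisfy*

$$\sum_sL_s^2=1,\qquad\sum_sA_{rs}L_s=0\quad(r=1,\dots,k).\tag{4.2}$$

*Proof.* Let $x$ be an eigenvector with a possibly complex eigenvalue $\lambda$. Then $w_r(x_r)\cdot\lambda=0$ for all $r$, so $\lambda$ is a multiple of the real vector $\delta(x)$.

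Assume first that all kernels $\ker W_r(\lambda)$ are one dimensional at every eigenvalue. There the gradient of $\det W_r$ is a nonzero multiple of $w_r(x_r)$. Hence the $k$ hypersurfaces $\det W_r=0$ in $\mathbb P^k(\mathbb C)$ meet transversally. By Bézout's theorem they meet in $\dim H$ points. For each point choose an eigenvector $x^j$ with $|\delta(x^j)|=1$, and put $\lambda^j=\delta(x^j)$.

For $i\neq j$ the matrix $(\langle A_{rs}x^i_r,x^j_r\rangle)_{r,s}$ annihilates both $\lambda^i$ and $\lambda^j$. Its maximal minors therefore vanish, that is, $\langle\Delta_sx^i,x^j\rangle=0$. Since $\langle\Delta(\lambda^j)x^j,x^j\rangle=1$, the $x^j$ form a basis.

To compute $N$, put $J(\eta)=\int_{S^k}\bigotimes_r\kappa_\eta(W_r(\omega))\,d\omega$. This function is bounded by Lemma 4.2 b). Polar coordinates in Lemma 4.2 a) give

$$N=\lim_{\eta\downarrow0}\frac1{\sqrt\pi}\int_0^\infty e^{-R^2}J(\eta/R)\,dR.$$

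So it suffices to show that $J(\eta)\to2\sum_j\langle\,\cdot\,,x^j\rangle x^j$.

Near a point of $S^k$ other than the $\pm\lambda^j$, some $W_r$ is invertible and its factor is $O(\eta)$. By Lemma 4.2 b), applied to the other factors, such a neighbourhood contributes $O(\eta)$.

Near $\pm\lambda^j$ we have

$$\kappa_\eta(W_r(\omega))=\kappa_\eta(e_r(\omega))\,\Pi_r(\omega)+O(\eta),$$

where $e_r$ is the simple eigenvalue near zero and $\Pi_r$ is its eigenprojection. The error terms again contribute $O(\eta)$. Let $\hat x=x^j/\|x^j\|$, written with unit factors. At $\pm\lambda^j$ the gradient of $e_r$ is $w_r(\hat x_r)$, which is tangent to the sphere. Thus $e_1,\dots,e_k$ are local coordinates, with Jacobian $|\delta(\hat x)|$ at that point. The contribution of the neighbourhood therefore tends to

$$\frac{\langle\,\cdot\,,\hat x\rangle\hat x}{|\delta(\hat x)|}=\langle\,\cdot\,,x^j\rangle x^j,$$

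as required.

We now remove the assumption on the kernels. For fixed $\lambda\in S^k$ the map $(A_{rs})\mapsto(W_r(\lambda))_r$ is linear and surjective. Singular hermitian matrices have codimension one, and those of corank at least two have codimension four. Letting $\lambda$ vary in $S^k$, we see that the systems violating the assumption lie in a semialgebraic set of codimension at least three.

So we can approximate a given system by systems satisfying the assumption, with the same $\alpha_\sigma$. The operator (4.1) depends continuously on the system. The vectors $x^j$ stay bounded because $\|x^j\|^2\leq\|N\|$. Along a subsequence they converge to decomposable eigenvectors satisfying the same relations, and these relations again force them to be a basis.

Finally, $L_sx^j=\lambda^j_sx^j$, which gives the last assertion. ∎

## 5. Estimates

We keep the assumptions of Section 4 and put $a=\max|\alpha_\sigma|$.

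**Lemma 5.1.** *Suppose that $\sigma_rW_r(\alpha_\sigma)\geq P_r>0$ for all $r,\sigma$, and let $P=\bigotimes_rP_r$. Then*

$$\|P^{1/2}NP^{1/2}\|\leq\pi^{-k/2}e^{a^2}.$$

*Equivalently, $\|P^{1/2}\sum_jc_jx^j\|^2\leq\pi^{-k/2}e^{a^2}\sum_j|c_j|^2$ for all $c_j\in\mathbb C$.*

*Proof.* For $\operatorname{Im}z=\alpha_\sigma$ the imaginary part of $\sigma_rP_r^{-1/2}W_r(z)P_r^{-1/2}$ is at least $1$. Hence $\|P_r^{1/2}W_r(z)^{-1}P_r^{1/2}\|\leq1$, and we insert this into (4.1). The second formulation follows from Proposition 4.3. ∎

**Remark 5.2.** Suppose that $\sigma_rW_r(\alpha_\sigma)\geq1$. Applying the lemma to $\alpha_\sigma/a$ gives $\|N\|\leq e\pi^{-k/2}a^k$. By (4.2) we have $N^{-1}=\sum_s\Delta_sN\Delta_s$. So the matrix with columns $x^j$ has condition number at most

$$e\pi^{-k/2}a^k\,\Big\|\sum_s\Delta_s^2\Big\|^{1/2},$$

whatever the sizes of the matrices.

For unbounded operators we need a bound in the energy norm that does not involve $\|A_{r0}\|$. It uses a cancellation between the terms of (4.1).

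**Lemma 5.3.** *Suppose that $\sigma_jW_j(\alpha_\sigma)\geq1$ for all $j,\sigma$. Let $r$ be an index such that $\sigma_r\alpha_{\sigma,0}\geq0$ for all $\sigma$. Then*

$$\|T_r^{1/2}NT_r^{1/2}\|\leq C,$$

*where $C$ depends only on $k$, $a$, $c$ and an upper bound for $\|A_{r1}\|,\dots,\|A_{rk}\|$.*

*Proof.* We may take $r=1$. Put $G=\bigotimes_{j\geq2}W_j^{-1}$. For $z=\lambda+i\alpha_\sigma$ write

$$W_1(z)=M+U,\qquad M=z_0T_1+i\sigma_1.$$

Then $\|U\|\leq C(1+|\lambda|)$, while $W_1(z)^{-1}$ and $G(z)$ have norm at most $1$. The operator $M$ is normal, and $\sigma_1\alpha_{\sigma,0}\geq0$ gives $M^*M\geq1+\lambda_0^2T_1^2$. We insert the identity

$$W_1^{-1}=M^{-1}-M^{-1}(U-UW_1^{-1}U)M^{-1}\tag{5.1}$$

into (4.1).

The second term of (5.1) contributes to $\langle T_1^{1/2}NT_1^{1/2}h,h\rangle$ at most

$$C\int_{\mathbb R^{k+1}}(1+|\lambda|)^2e^{-|\lambda|^2}\,\big\langle T_1(1+\lambda_0^2T_1^2)^{-1}h,h\big\rangle\,d\lambda$$

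in absolute value. This is at most $C\|h\|^2$, because

$$\int_{\mathbb R}\frac{t}{1+\lambda_0^2t^2}\,d\lambda_0=\pi\qquad\text{for all }t>0.\tag{5.2}$$

For the first term, fix $\sigma_2,\dots,\sigma_k$ and let $\alpha^\pm$ be the two vectors $\alpha_\sigma$ with $\sigma_1=\pm1$. The joint contribution of these two sign patterns is block diagonal with respect to the eigenspaces of $T_1$. Up to a constant, the block of the eigenvalue $t$ is the identity tensored with

$$\int_{[\alpha^+]}\frac{t\,G(z)}{z_0t+i}-\int_{[\alpha^-]}\frac{t\,G(z)}{z_0t-i}.$$

The inequalities $\sigma_jW_j\geq1$ for $j\geq2$ hold on the whole segment $[\alpha^-,\alpha^+]$. So $\|G\|\leq1$ on the tube over it. Since $\alpha_0^-\leq0\leq\alpha_0^+$, the segment contains a point $\beta$ with $\beta_0=0$. We can shift both contours to $[\beta]$ without meeting a zero of the respective denominator. The difference becomes

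$$-2i\int_{[\beta]}\frac{t\,G(z)}{1+z_0^2t^2}.$$

Here $z_0$ is real, so by (5.2) the norm is at most $2\pi^{1+k/2}e^{a^2}$. ∎

## 6. The spectral theorem

From now on the spaces $H_r$ may be infinite dimensional.

**Theorem 6.1.** *For every uniformly locally definite system there are an inner product $[\cdot,\cdot]$ on $Q$, whose norm is equivalent to $\|\cdot\|_Q$, and bounded operators $L_0,\dots,L_k$ on $Q$ such that:*

*a) $[L_su,v]=\langle\Delta_su,v\rangle$ for all $u,v\in Q$, so each $L_s$ is self-adjoint for $[\cdot,\cdot]$;*

*b) the $L_s$ commute and $\sum_sL_s^2=1$;*

*c) $\sum_sA_{rs}L_s=0$ for $r=1,\dots,k$.*

*In particular, there is a projection valued measure $E$ on $S^k$, orthogonal for $[\cdot,\cdot]$, with*

$$\langle\Delta_su,v\rangle=\int_{S^k}\lambda_s\,d[E(\lambda)u,v].$$

*Proof.* Choose $\alpha_\sigma$ as in Lemma 3.2. Choose increasing finite dimensional subspaces $H_r^n\subset Q_r$ with dense union, and put $H^n=\bigotimes_rH_r^n$. The union of the $H^n$ is dense in $Q$. Let $\iota_n:H^n\to Q$ be the inclusion. Denote by $T_r^{(n)}$, $T^{(n)}$ and $N^{(n)}$ the operators of the $n$th finite section, and set

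$$N_n=\iota_nN^{(n)}\iota_n^*:Q^*\to Q.$$

We first show that the $N_n$ are uniformly bounded. For each $r$ the operators $(T_r^{(n)})^{1/2}N^{(n)}(T_r^{(n)})^{1/2}$ are bounded uniformly in $n$. If $T_r$ is bounded, this follows from Lemma 5.1. Otherwise $\sigma_rW_r(\alpha_\sigma)\geq1$ forces $\sigma_r\alpha_{\sigma,0}\geq0$, and Lemma 5.3 applies.

Any $g\in H^n$ can be written as

$$g=\sum_r(T_r^{(n)})^{1/2}h_r,\qquad h_r=(T_r^{(n)})^{1/2}(T^{(n)})^{-1}g,$$

and then $\sum_r\|h_r\|^2=\langle(T^{(n)})^{-1}g,g\rangle$. Since $N^{(n)}\geq0$, the triangle inequality gives

$$\langle N^{(n)}g,g\rangle\leq C\langle(T^{(n)})^{-1}g,g\rangle.$$

For $g=\iota_n^*f$ the right-hand side is at most $C\|f\|_{Q^*}^2$. Thus $\|N_n\|\leq C$.

Next we show that the $N_n$ converge strongly. It is enough to consider $f=f_1\otimes\dots\otimes f_k$ with unit vectors $f_r\in H_r$. For $z=\lambda+i\alpha_\sigma$ and $y\in Q_r$, taking imaginary and real parts gives

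$$\|y\|^2\leq|\langle W_r(z)y,y\rangle|,\qquad|\lambda_0|\,\|y\|_{Q_r}^2\leq C(1+|\lambda|)\,|\langle W_r(z)y,y\rangle|.\tag{6.1}$$

The integrand in (4.1) for $N_nf$ is $y_1^n\otimes\dots\otimes y_k^n$, where $y_r^n\in H_r^n$ is the Galerkin solution of $W_r(z)y=f_r$. For $\lambda_0\neq0$ this problem is coercive by (6.1). So $y_r^n$ converges in $Q_r$ by the lemmas of Lax–Milgram and Céa. Moreover, (6.1) gives $\|y_r^n\|\leq1$ and

$$\|y_1^n\otimes\dots\otimes y_k^n\|_Q\leq C(1+|\lambda|)^{1/2}|\lambda_0|^{-1/2}.$$

This bound is integrable against the Gaussian. By dominated convergence, $N_n$ converges strongly to a bounded positive semidefinite operator $N:Q^*\to Q$.

Put $L_s=N\Delta_s$. It is the strong limit of the uniformly bounded operators $N_n\Delta_s$, which restrict on $H^n$ to the operators of Proposition 4.3. Apply the identities of that proposition to a vector of $H^m$, pair with a second vector of $H^m$, and let $n\to\infty$. By density we obtain b) and c).

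Finally, let $B=\sum_s\Delta_sN\Delta_s:Q\to Q^*$. By b) we have $NB=1$, and taking adjoints gives $BN=1$. The form $[u,v]=\langle Bu,v\rangle$ is bounded and positive semidefinite. It is coercive because

$$|\langle f,u\rangle|^2=|[Nf,u]|^2\leq\langle f,Nf\rangle\,[u,u]\leq C\|f\|_{Q^*}^2\,[u,u]$$

for all $f\in Q^*$. Part a) is the identity $BL_s=\Delta_s$. ∎

The support of $E$ is the spectrum that one expects.

**Proposition 6.2.** *In the situation of Theorem 6.1, let $\lambda\in S^k$ with $\lambda_0\neq0$. Then $\lambda$ or $-\lambda$ lies in the support of $E$ if and only if none of the self-adjoint operators $W_r(\lambda)$ has a bounded inverse.*

*Proof.* Suppose that $\lambda$ lies in the support. Choose $u_n$ with $\|u_n\|_Q=1$ and $(L_s-\lambda_s)u_n\to0$ in $Q$ for all $s$. By Theorem 6.1 c),

$$|\langle W_r(\lambda)u_n,v\rangle|\leq o(1)\,\|T_r^{1/2}v\|$$

for $v\in Q$, and by density for all $v\in H$ in the domain of $T_r^{1/2}$. If some $W_r(\lambda)$ were invertible, the choice $v=W_r(\lambda)^{-1}u_n$ would give $\|u_n\|\to0$. The choice $v=u_n$ in every row would then give $\|u_n\|_Q\to0$, which is absurd. The same argument applies to $-\lambda$.

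Conversely, choose unit vectors $x_r^n\in\operatorname{Dom}T_r$ with $W_r(\lambda)x_r^n\to0$, and let $x^n$ be their tensor product. All $A_{rj}x_r^n$ are bounded because $\lambda_0\neq0$. By (2.1) we get $(\lambda_tL_s-\lambda_sL_t)x^n\to0$ for all $s,t$. So the support of $E$ contains a point proportional to $\lambda$. ∎

**Theorem 6.3.** *Consider a uniformly locally definite system in which every $A_{r0}$ has compact resolvent. Then $Q$ is the topological direct sum of $Q\cap\ker\Delta_0$ and a closed subspace with a Riesz basis of decomposable eigenvectors $x^j$, whose eigenvalues satisfy $\lambda_0^j\neq0$. Every $u\in Q$ has the expansion*

$$u=u_\infty+\sum_j\frac{\langle\Delta_0u,x^j\rangle}{\langle\Delta_0x^j,x^j\rangle}\,x^j,\qquad\Delta_0u_\infty=0,$$

*which converges unconditionally in $Q$.*

*Proof.* The inclusion $Q\to H$ is compact, so $L_0=N\Delta_0$ is compact. Its kernel is $Q\cap\ker\Delta_0$. With respect to $[\cdot,\cdot]$, the orthogonal complement of this kernel is therefore the orthogonal sum of the joint eigenspaces $E_\lambda$ of $(L_0,\dots,L_k)$ with $\lambda_0\neq0$.

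For $\lambda\in S^k$ with $\lambda_0\ne0$, consider the finite dimensional space $K=\bigotimes_r\ker W_r(\lambda)$. Theorem 6.1 c) gives $E_{\pm\lambda}\subset K$. By (2.1) all $\lambda_tL_s-\lambda_sL_t$ vanish on $K$. Hence $K=E_\lambda\oplus E_{-\lambda}$.

Assume that $K\neq0$. For decomposable $0\neq x\in K$ the vector $\delta(x)$ is a nonzero multiple of $\lambda$. These $x$ form a connected set. So, after replacing $\lambda$ by $-\lambda$ if necessary, the multiple is always positive. Apply Proposition 4.3 to the finite section given by the spaces $\ker W_r(\lambda)$. It yields a decomposable basis of $K$ that is orthonormal for $\langle\Delta(\lambda)\cdot,\cdot\rangle$. On $E_{\pm\lambda}$ this form equals $\pm[\cdot,\cdot]$. Thus $E_{-\lambda}=0$, and the basis is orthonormal for $[\cdot,\cdot]$.

The union of these bases is an orthonormal basis of $(\ker L_0)^\perp$ for an equivalent inner product, and so a Riesz basis. The formula for the coefficients follows from $\langle\Delta_0u,x^j\rangle=\lambda_0^j[u,x^j]$. ∎

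## 7. Sturm–Liouville systems

We now consider (1.1) on compact intervals $I_r$, with separated self-adjoint boundary conditions. We assume that $p_r$ is positive and $C^1$, and that $q_r$ and $a_{rs}$ are real and continuous. Thus $H_r=L^2(I_r)$, $A_{r0}y=-(p_ry')'+q_ry$, and $A_{rs}$ is multiplication by $a_{rs}$.

Let $I=I_1\times\dots\times I_k$. The energy space $Q$ consists of the functions in $H^1(I)$ that vanish on the faces carrying a Dirichlet condition. The operator $\Delta_0$ is multiplication by

$$d(\xi)=\det(a_{rs}(\xi_r))_{r,s=1}^k.$$

By an *eigenfunction* we mean a product $y_1(\xi_1)\cdots y_k(\xi_k)$ of nonzero solutions of the boundary value problems (1.1) for a common $\mu$. It is determined by $\mu$ up to a scalar.

**Corollary 7.1.** *If (1.1) is uniformly locally definite and $d\neq0$ almost everywhere, then its eigenfunctions, normalized in $H^1(I)$, form a Riesz basis of $Q$. In particular, they are complete in $L^2(I)$.*

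*Proof.* This is Theorem 6.3 with $\ker\Delta_0=0$. ∎

Lemma 5.1 also gives information when the system is not uniformly locally definite.

**Definition 7.2.** The coefficients of (1.1) are *nondegenerate* if, for each $r$, every nontrivial real linear combination of $a_{r1},\dots,a_{rk}$ is nonzero almost everywhere.

For analytic coefficients this just means linear independence. Nondegeneracy implies $d\neq0$ almost everywhere, by induction on the leading principal minors.

**Lemma 7.3.** *Let (1.1) be locally definite with nondegenerate coefficients. Then there are vectors $\alpha_\sigma$ and continuous functions $\rho_r\geq0$, positive almost everywhere, such that $\sigma_rW_r(\alpha_\sigma)\geq\rho_r$ for all $r,\sigma$. Each $\rho_r$ is a minimum of finitely many positive constants and nontrivial linear combinations of $a_{r1},\dots,a_{rk}$.*

*Proof.* Fix $\sigma$. Apply Lemma 3.2 to an exhausting sequence of finite sections, normalize the resulting vectors and pass to a limit. This gives $\alpha\neq0$ with $\sigma_rW_r(\alpha)\geq0$ for all $r$.

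If $\alpha_0=0$, then $\sigma_rW_r(\alpha)$ is multiplication by a function that is positive almost everywhere, and we take $\alpha_\sigma=\alpha$.

Otherwise $\sigma_rW_r(\alpha)$ is a nonnegative Sturm–Liouville operator. Let $x_r$ be an eigenfunction for its lowest eigenvalue, which is simple and isolated. By local definiteness there is $\beta$ with $\sigma_rw_r(x_r)\cdot\beta=1$ for all $r$. By first order perturbation theory, the lowest eigenvalue of each $\sigma_rW_r(\alpha+t\beta)$ is positive for small $t>0$. We take $\alpha_\sigma=\alpha+t\beta$.

Now let $\rho_r$ be the minimum over $\sigma$ of these lower bounds. ∎

**Theorem 7.4.** *Let (1.1) be locally definite with nondegenerate coefficients, and let $\rho(\xi)=\prod_r\rho_r(\xi_r)$.*

*a) The eigenfunctions are complete in $L^2(I,\rho\,d\xi)$.*

*b) If all coefficients are analytic on the closed intervals, then the eigenfunctions are complete in $L^2(I)$.*

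*Proof.* Let $\Omega$ be the set of interior points of $I$ where $\rho d\neq0$. It is open and has full measure. Choose a countable set $\mathcal V\subset C_c^\infty(\Omega)$ of decomposable functions such that a locally integrable function on $\Omega$ orthogonal to $\mathcal V$ vanishes. The span of $\mathcal V$ is dense in both spaces of the theorem. Choose exhausting finite sections $H^n$ such that each element of $\mathcal V$ lies in $H^n$ for large $n$.

Let $x^{n,j}$ and $\lambda^{n,j}$ be given by Proposition 4.3, and write $\|\cdot\|_\rho$ for the weighted norm. Lemma 5.1 and duality give, uniformly in $n$,

$$\Big\|\sum_jc_jx^{n,j}\Big\|_\rho^2\leq C\sum_j|c_j|^2,\qquad\sum_j|\langle h,x^{n,j}\rangle|^2\leq C\int_I\frac{|h|^2}\rho.\tag{7.1}$$

For $u\in\mathcal V$ and large $n$ write $u=\sum_jc_{n,j}x^{n,j}$. Then $\langle\Delta_su,x^{n,j}\rangle=c_{n,j}\lambda_s^{n,j}$. Each $\Delta_su$ is continuous with compact support in $\Omega$, so (7.1) yields

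$$\sum_j|c_{n,j}|^2\leq C_u.\tag{7.2}$$

Fix $\varepsilon>0$ and consider the indices $j$ with $|\lambda_0^{n,j}|\geq\varepsilon$. For an eigenvector $x$ with eigenvalue $\lambda\in S^k$, whether of a finite section or of the full system, the equation $\langle W_r(\lambda)x_r,x_r\rangle=0$ gives

$$|\lambda_0|\,\|x_r\|_{Q_r}^2\leq C\|x_r\|^2.\tag{7.3}$$

Hence the vectors $x^{n,j}/\|x^{n,j}\|$ in question lie in a compact subset of the unit sphere of $L^2(I)$. On this set $\|\cdot\|_\rho$ is bounded below, so $\|x^{n,j}\|$ is bounded above by (7.1). It is also bounded below, by (7.3) and $1=|\delta(x^{n,j})|\leq C\|x^{n,j}\|_Q^2$.

Thus these $x^{n,j}$ lie in a compact subset of $L^2(I)\setminus\{0\}$. Cover it by finitely many sets $\{x:|\langle h,x\rangle|>1\}$ with $h\in C_c^\infty(\Omega)$. Then (7.1) shows that the number of indices in question is bounded independently of $n$.

Pass to a subsequence along which this number is constant and the vectors, eigenvalues and coefficients converge. The normalized factors may be taken to converge weakly in $Q_r$ and strongly in $H_r$. So the limits $x^j$ are eigenfunctions, with eigenvalues $\lambda^j$. They inherit (7.1). The corresponding part of the expansion of $u$ converges in $L^2(I)$ to a finite sum

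$$u_\varepsilon=\sum_jc_jx^j,\qquad c_j=\langle\Delta_0u,x^j\rangle/\lambda_0^j.$$

By (7.1) and (7.2), the norms $\|u_\varepsilon\|_\rho$ are bounded independently of $\varepsilon$.

Now let $v\in\mathcal V$, with coefficients $b_{n,j}$. By orthogonality and (7.2),

$$|\langle\Delta_0(u-u_\varepsilon),v\rangle|=\lim_n\Big|\sum_{|\lambda_0^{n,j}|<\varepsilon}\lambda_0^{n,j}\,c_{n,j}\overline{b_{n,j}}\Big|\leq\varepsilon\sqrt{C_uC_v}.\tag{7.4}$$

Let $\tilde u$ be a weak limit point of $u_\varepsilon$ in $L^2(I,\rho\,d\xi)$ as $\varepsilon\to0$. By (7.4) we have $d\cdot(u-\tilde u)=0$, so $u=\tilde u$. Thus $u$ lies in the closed span of the eigenfunctions, which proves a).

For b) it suffices, by the same argument, to bound $u_\varepsilon$ in $L^2(I)$. By analyticity there is $\theta>0$ such that all $\rho_r^{-\theta}$ are integrable. Hölder's inequality and the embedding $Q_r\subset L^\infty(I_r)$ give

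$$\|y\|^2\leq C\Big(\int\rho_r|y|^2\Big)^{\theta/(1+\theta)}\|y\|_{Q_r}^{2/(1+\theta)}.$$

Put $S=\bigotimes_rT_r^{1/2}$. For an eigenfunction $x$, the last inequality and (7.3) yield

$$\|x\|^2\leq C|\lambda_0|^{-k/\theta}\langle\rho x,x\rangle\leq C|\lambda_0|^{-k/\theta}\|S^{-1}\rho x\|\,\|Sx\|\leq C|\lambda_0|^{-m}\|S^{-1}\rho x\|\,\|x\|,$$

where $m$ is an integer with $m\geq k/\theta+k/2$. The eigenvalues of $T_r$ grow quadratically, so $S^{-1}$ is a Hilbert–Schmidt operator. Apply (7.1) to $h=\rho S^{-1}e_l$ and sum over an orthonormal basis $(e_l)$ of $L^2(I)$. We obtain

$$\sum_j|\lambda_0^j|^{2m}\|x^j\|^2\leq C\sum_j\|S^{-1}\rho x^j\|^2\leq C.\tag{7.5}$$

The differential operators $\Gamma_s=d^{-1}\Delta_s$ preserve $C_c^\infty(\Omega)$. By (2.1), every $v$ in this space satisfies

$$\lambda_0^j\langle\Delta_0\Gamma_sv,x^j\rangle=\lambda_s^j\langle\Delta_0v,x^j\rangle.$$

Using this $m+1$ times and then (7.1), we find

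$$\sum_j|\lambda_0^j|^{-2m}|c_j|^2=\sum_{s_0,\dots,s_m=0}^k\ \sum_j|\langle\Delta_0\Gamma_{s_0}\cdots\Gamma_{s_m}u,x^j\rangle|^2\leq C_u'.\tag{7.6}$$

The constants in (7.5) and (7.6) do not depend on $\varepsilon$. By the Cauchy–Schwarz inequality, $\|u_\varepsilon\|\leq\sum_j|c_j|\,\|x^j\|$ is bounded. ∎

We do not know whether analyticity is needed in part b).

**Problem 7.5.** Does Theorem 7.4 b) hold for all continuous nondegenerate coefficients?

The following system shows that Corollary 7.1 goes beyond the definite and elliptic theories.

**Example 7.6.** Let $k=3$, and let $A_{r0}=-d^2/d\xi_r^2$ with Dirichlet conditions on $[-1,1]$. Let $(a_{rs})$ be the matrix

$$\begin{pmatrix}18\xi_1^2-20&5+3\xi_1&5-3\xi_1\\5-3\xi_2&18\xi_2^2-20&5+3\xi_2\\5+3\xi_3&5-3\xi_3&18\xi_3^2-20\end{pmatrix},$$

with rows $v_1(\xi_1),v_2(\xi_2),v_3(\xi_3)$. We have $A_{r0}\geq1$. The diagonal entries are at most $-2$ and the other entries are at least $2$. So the eight vectors $\pm e_0,\dots,\pm e_3$ realize all sign patterns in Lemma 3.2, and the system is uniformly locally definite. The polynomial $d$ changes sign, since $d(0,0,0)=-6250$ and $d(1,1,1)=608$.

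We claim that no $\Delta(\mu)$ with $\mu=(\mu_0,\mu')\neq0$ is positive semidefinite. For unit vectors $x_r$ write $w_r(x_r)=(t_r,\bar v_r)$. Then

$$\mu\cdot\delta(x)=\mu_0\det(\bar v_1,\bar v_2,\bar v_3)-\mu'\cdot\big(t_1\,\bar v_2\times\bar v_3+t_2\,\bar v_3\times\bar v_1+t_3\,\bar v_1\times\bar v_2\big).$$

Suppose that this is always nonnegative. Let $t_1\to\infty$, and then concentrate $x_2$ and $x_3$ near given points. This shows that $\mu'\cdot(v_2(\xi_2)\times v_3(\xi_3))\leq0$ for all $\xi_2,\xi_3$. We compute

$$v_2(1)\times v_3(-1)=20\,(-3,1,1),\qquad v_2(0)\times v_3(0)=125\,(3,1,1).$$

By cyclic symmetry, $\mu'$ is nonpositive on all cyclic permutations of $(-3,1,1)$ and $(3,1,1)$. These six vectors span $\mathbb R^3$ and satisfy a linear relation with positive coefficients. Hence $\mu'=0$. Since $d$ changes sign, also $\mu_0=0$.

So the system is not definite. It is not elliptic either, since ellipticity asks for a vector $\mu'$ that has one strict sign on all these cross products. Nevertheless, by Corollary 7.1 its normalized eigenfunctions form a Riesz basis of $H_0^1((-1,1)^3)$.
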